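\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\title{On the upper bounds for the query complexity of bounded polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aaronson and Ambainis asserted that a polynomial of degree $m$ which is bounded on $\{-1,1\}^{n}$ can be estimated at any point from $O_{m}(n^{1-1/m})$ of its coordinates. Their argument was flawed, and the known repairs cover only $m=2$ and the polynomials that arise from quantum algorithms. We prove the assertion for all bounded polynomials, with an absolute constant and with two rounds of queries. In particular, $o(n)$ queries suffice whenever $m=o(\log n)$.
\end{abstract}
\maketitle

\section{Introduction}

Let $m\geq2$ be an integer and let $P:\{-1,1\}^{n}\rightarrow[-1,1]$ be a polynomial of degree at most $m$. Suppose that $P$ is known, that the point $x$ is not, and that each coordinate of $x$ costs one query. Aaronson and Ambainis \cite{AA} asserted that a randomized algorithm can find $P(x)$ up to an error $\varepsilon$, with probability at least $2/3$ for every $x$, from
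\begin{equation}
O_{m}\left(\left(n/\varepsilon^{2}\right)^{1-\frac{1}{m}}\right)\label{claim}
\end{equation}
queries. They stated this for $m$-linear forms; for fixed $m$ the general case is equivalent, by decoupling (see \cite{AAIKS,OZ}). The exponent $1-\frac1m$ cannot be lowered (see \cite{BS,SSW}). This worst-case problem is different from the conjecture on influences due to the same authors.

In 2021 the proof of (\ref{claim}) was found to be incorrect. The flaw is described in \cite{AABDC}, where the dependence on $n$ is recovered for one-query quantum algorithms and hence, by \cite{AAIKS}, for $m=2$. The acceptance probability of a $t$-query quantum algorithm is a bounded polynomial of degree at most $2t$ (see \cite{BBCMW}), and for these polynomials Bravyi, Gosset, Grier and Schaeffer \cite{BGGS} obtained the bound
\begin{equation}
O\left(t\,n^{1-\frac{1}{2t}}\varepsilon^{-\frac{1}{t}}\right).\label{bggs}
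\end{equation}
Their proof uses the quantum circuit, and a bounded polynomial may be far from those which a small circuit produces (see \cite{AB,ABP}). The general assertion was left open (see \cite{blog}), and we know of no earlier proof for any $m\geq3$. Here we prove it with the bound
\[
\kappa\,n^{1-\frac{1}{m}}\varepsilon^{-\frac{2}{m}},
\]
where $\kappa$ is an absolute constant. This improves (\ref{claim}) in its dependence on $m$ and $\varepsilon$, and it also removes the factor $t$ from (\ref{bggs}). Two rounds of queries are enough, and one round is not.

One step of the proof, the passage from $\ell_{\infty}$ to $\ell_{p}$, follows the work of Ara\'{u}jo, Pellegrino and Silva e Silva \cite{APS} on the Hardy--Littlewood inequality. They derive a mixed-norm inequality on $\ell_{\infty}$ from the Khinchin inequality and carry it to $\ell_{p}$ by diagonal multipliers, one variable at a time, with the norms of the slices of the form serving as weights. We use a similar mixed-norm inequality, with the norms of the slices as \emph{sampling} weights. As in \cite{AA}, the estimator is $P$ composed with a random diagonal multiplier of Horvitz--Thompson type \cite{HT}, and the mixed-norm inequality then controls its variance. Similar variance computations for random tensors appear in \cite{Ad,BGJLR}.

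The difficulty is that the slices depend on the unknown point. We guess their norms from a preliminary sample, in the manner of Neyman's two-phase sampling \cite{Ney}. The new ingredient is inequality (\ref{reverse}) below, which shows that the guess is seldom too small. It uses a device familiar from self-normalized martingale inequalities \cite{BT}: the observed square of an error is added to its variance.

The argument works on every $\ell_{p}^{n}$ with $2\leq p\leq\infty$. A polynomial $P:\R^{n}\rightarrow\R$ is \emph{multi-affine} if it is affine in each variable, and $\Vert P\Vert_{p}$ denotes the supremum of $|P|$ on the unit ball $B_{\ell_{p}^{n}}$. A polynomial on $\{-1,1\}^{n}$ has a unique multi-affine extension, with no larger degree, and $\Vert P\Vert_{\infty}$ is attained on $\{-1,1\}^{n}$. If $p=\infty$, an \emph{input} is a point $x\in[-1,1]^{n}$ and an \emph{access} is a query. If $p<\infty$, an input is a unit vector $x\in\ell_{p}^{n}$ and an access is either a query or a \emph{sample}, which returns the pair $(j,x_{j})$ with probability $|x_{j}|^{p}$ (for $p=2$ this is the model of \cite{Tang}). A \emph{round} is a batch of accesses, all chosen before any of them is answered. We shall prove:

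\begin{theorem}\label{main}
Let $m,n$ be positive integers, $2\leq p\leq\infty$, $1\leq q\leq n$ and $C=3\cdot10^{4}$. For every multi-affine polynomial $P:\R^{n}\rightarrow\R$ of degree at most $m$ there is a two-round randomized algorithm which, on every input $x$, makes at most $5q$ accesses on average and returns a number $Z$ with
\begin{equation}
\E Z=P(x)\qquad\text{and}\qquad\E\left|Z-P(x)\right|^{2}\leq C^{m}\,\frac{n^{m-1}}{q^{m}}\,\Vert P\Vert_{p}^{2}.\label{var}
\end{equation}
Moreover, for $0<\varepsilon\leq1$ and $\kappa=180C$, there is a two-round algorithm which never makes more than
\[
\kappa\,n^{1-\frac{1}{m}}\varepsilon^{-\frac{2}{m}}
\]
accesses and, on every input $x$, finds $P(x)$ up to an error $\varepsilon\Vert P\Vert_{p}$ with probability at least $2/3$.
\end{theorem}

\section{The proof}

Let $r=(r_{1},\dots,r_{n})$ be a vector of independent Rademacher variables. The Khinchin inequality for polynomials (see \cite[Theorem 9.22]{OD}) says that
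\begin{equation}
\left(\E|f(r)|^{2}\right)^{\frac12}\leq e^{d}\,\E|f(r)|\label{khin}
\end{equation}
for every multi-affine $f$ of degree at most $d$. We also need the inequalities of Chebyshev and Bernstein (see \cite{Riv}): if $g$ is a real polynomial in one variable of degree at most $m$ and $|g|\leq1$ on $[-1,1]$, then
\begin{equation}
|g(R)|\leq2^{m-1}R^{m}\quad\text{for }R\geq1,\qquad\text{and}\qquad|g^{\prime}(0)|\leq m.\label{cheb}
\end{equation}
Applying the first of these to $g(s)=P(su/R)$, we get
\begin{equation}
|P(u)|\leq2^{m-1}R^{m}\Vert P\Vert_{p}\qquad\text{whenever }R\geq1\text{ and }\Vert u\Vert_{p}\leq R.\label{growth}
\end{equation}

For $J\subset\{1,\dots,n\}$ write $\partial_{J}=\prod_{j\in J}\partial_{j}$ and $t^{J}=\prod_{j\in J}t_{j}$. Given a multi-affine $f$, a point $x\in\R^{n}$ and $t\in[0,\infty)^{n}$, define
\[
\Vert f\Vert_{x,t}=\left(\sum_{J}|\partial_{J}f(x)|^{2}\,t^{J}\right)^{\frac12}.
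\]
When $t$ is a number it stands for the vector $(t,\dots,t)$. This quantity is nondecreasing in each $t_{j}$, and it is positive if $f\neq0$ and all the $t_{j}$ are positive. Suppose that $\zeta_{1},\dots,\zeta_{n}$ are independent and centered, with variances $t_{1},\dots,t_{n}$. The products $\zeta^{J}$ are orthogonal and $f(x+\zeta)=\sum_{J}\partial_{J}f(x)\zeta^{J}$, so
\begin{equation}
\E f(x+\zeta)=f(x)\qquad\text{and}\qquad\E|f(x+\zeta)|^{2}=\Vert f\Vert_{x,t}^{2}.\label{moment}
\end{equation}

\bigskip

We first prove a mixed $(\ell_{1},\ell_{2})$ inequality on $\ell_{\infty}^{n}$. Let $Q$ be multi-affine of degree at most $m$, let $z\in[-1,1]^{n}$ and let $\tau\geq1$ be a number. Fix a value of $r$, let $y_{j}\in\{-1,1\}$ be the sign of $\partial_{j}Q(z+\sqrt{\tau}\,r)$, and put
\[
g(s)=Q\left(z+\sqrt{\tau}\,(r+sy)\right).
\]
For $|s|\leq1$ the argument of $Q$ has supremum norm at most $3\sqrt{\tau}$. Hence $|g(s)|\leq\frac12 6^{m}\tau^{m/2}\Vert Q\Vert_{\infty}$ by (\ref{growth}), and (\ref{cheb}) gives
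\[
\sum_{j=1}^{n}\left|\partial_{j}Q(z+\sqrt{\tau}\,r)\right|=\frac{g^{\prime}(0)}{\sqrt{\tau}}\leq\frac{m}{2}\,6^{m}\tau^{\frac{m-1}{2}}\Vert Q\Vert_{\infty}.
\]
Each $\partial_{j}Q$ has degree at most $m-1$. By (\ref{moment}) and (\ref{khin}),
\begin{equation}
\sum_{j=1}^{n}\Vert\partial_{j}Q\Vert_{z,\tau}\leq e^{m-1}\,\E\sum_{j=1}^{n}\left|\partial_{j}Q(z+\sqrt{\tau}\,r)\right|\leq24^{m}\,\tau^{\frac{m-1}{2}}\Vert Q\Vert_{\infty},\label{mixedinf}
\end{equation}
where we used $m\leq(1.45)^{m}$ and $1.45\cdot6e<24$.

Next we pass to $\ell_{p}^{n}$ by a diagonal multiplier, following \cite{APS}. Let $p^{\ast}\in[1,2]$ be the conjugate of $p$. For $x,y\in B_{\ell_{p}^{n}}$ put
\[
w_{j}=\max\left\{|x_{j}|,|y_{j}|,n^{-1/p}\right\}\qquad\text{and}\qquad P^{(w)}(z)=P(w_{1}z_{1},\dots,w_{n}z_{n}).
\]
Since $\Vert w\Vert_{p}\leq\sqrt3$, inequality (\ref{growth}) shows that $\Vert P^{(w)}\Vert_{\infty}\leq(2\sqrt3)^{m}\Vert P\Vert_{p}$. The point $z=(x_{j}/w_{j})_{j=1}^{n}$ lies in $[-1,1]^{n}$, and $\partial_{J}\partial_{j}P^{(w)}(z)=w_{j}w^{J}\partial_{J}\partial_{j}P(x)$. Thus
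\[
\Vert\partial_{j}P^{(w)}\Vert_{z,\tau}\geq|y_{j}|\,\Vert\partial_{j}P\Vert_{x,\,\tau n^{-2/p}}.
\]
We apply (\ref{mixedinf}) to $P^{(w)}$ and take the supremum over $y$. As $24\cdot2\sqrt3<84$, we obtain
\begin{equation}
\left(\sum_{j=1}^{n}\Vert\partial_{j}P\Vert_{x,\,\tau n^{-2/p}}^{\,p^{\ast}}\right)^{\frac{1}{p^{\ast}}}\leq84^{m}\,\tau^{\frac{m-1}{2}}\Vert P\Vert_{p}\label{mixed}
\end{equation}
for all $x\in B_{\ell_{p}^{n}}$ and all $\tau\geq1$.

\bigskip

From now on $x$ is a fixed input, and we may assume that $P$ is not constant. Let
\[
v=\frac{n}{q}\,n^{-2/p},\qquad\sigma_{j}=\Vert\partial_{j}P\Vert_{x,v},
\]
and let $\mu_{j}=|x_{j}|^{p}$ if $p<\infty$ and $\mu_{j}=0$ if $p=\infty$.

Both rounds of the algorithm have the same form. Given numbers $\alpha_{j}\geq q/n$, we draw independent Poisson variables with means $\alpha_{1},\dots,\alpha_{n}$, and we query $x_{j}$ whenever the $j$th of them is positive. If $p<\infty$ we also take an independent Poisson number of samples, with mean $q$. Let $\nu_{j}$ be the $j$th Poisson variable plus the number of samples with index $j$. Then $\nu_{1},\dots,\nu_{n}$ are independent Poisson variables with means
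\[
\lambda_{j}=\alpha_{j}+q\mu_{j},
\]
and the round makes at most $q+\sum_{j}\alpha_{j}$ accesses on average. Its outcome is the vector $x+\zeta$ defined by
\[
x_{j}+\zeta_{j}=\frac{\nu_{j}}{\lambda_{j}}\,x_{j}.
\]
The algorithm can compute this vector: if $\nu_{j}=0$ the $j$th entry is zero, and otherwise $x_{j}$, and therefore $\lambda_{j}$, is known. The $\zeta_{j}$ are independent and centered, and
\begin{equation}
\E\zeta_{j}^{2}=\frac{x_{j}^{2}}{\lambda_{j}}\leq v.\label{noise}
\end{equation}
Indeed, for $p=\infty$ we have $\lambda_{j}\geq q/n$ and $|x_{j}|\leq1$, while for $p<\infty$ we have
\[
\lambda_{j}\geq q\max\{|x_{j}|^{p},n^{-1}\}\geq q\,x_{j}^{2}\,n^{-(1-2/p)}.
\]

In the first round we take $\alpha_{j}=q/n$. Let $\Omega_{j}$ be the event $\{\nu_{j}=0\}$. On this event $\zeta_{j}=-x_{j}$, so (\ref{noise}) gives
\begin{equation}
\E\left(\zeta_{j}^{4}\,1_{\Omega_{j}}\right)=x_{j}^{4}e^{-\lambda_{j}}\leq v^{2}\lambda_{j}^{2}e^{-\lambda_{j}}\leq v^{2}.\label{fourth}
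\end{equation}
Outside $\Omega_{j}$ the algorithm knows $\zeta_{j}$. It can therefore compute
\[
t_{j}=13v+\zeta_{j}^{2}\,1_{\Omega_{j}^{c}}\qquad\text{and}\qquad\widehat{\sigma}_{j}=\Vert\partial_{j}P\Vert_{x+\zeta,\,t}.
\]
The number $\widehat{\sigma}_{j}$ is our guess for $\sigma_{j}$, and we need to bound it from both sides.

For the upper bound take $r$ independent of the first round. The variables $\zeta_{k}+\sqrt{t_{k}}\,r_{k}$ are independent and centered, with variances at most $15v$. Using (\ref{moment}) twice, we find that $\E\widehat{\sigma}_{j}^{2}\leq\Vert\partial_{j}P\Vert_{x,15v}^{2}$. Since $p^{\ast}\leq2$, Minkowski's inequality and (\ref{mixed}) with $\tau=15n/q$ give
\begin{equation}
\left(\E\Vert\widehat{\sigma}\Vert_{p^{\ast}}^{2}\right)^{\frac12}\leq\left(\sum_{j=1}^{n}\left(\E\widehat{\sigma}_{j}^{2}\right)^{\frac{p^{\ast}}{2}}\right)^{\frac{1}{p^{\ast}}}\leq84^{m}\left(\frac{15n}{q}\right)^{\frac{m-1}{2}}\Vert P\Vert_{p}.\label{upper}
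\end{equation}

For the lower bound we show that every nonzero multi-affine $f$ satisfies
\begin{equation}
\E\,\Vert f\Vert_{x+\zeta,\,t}^{-2}\leq\Vert f\Vert_{x,v}^{-2}.\label{reverse}
\end{equation}
We replace the variables one at a time. For $0\leq k\leq n$ let
\[
u^{(k)}=(x_{1}+\zeta_{1},\dots,x_{k}+\zeta_{k},x_{k+1},\dots,x_{n}),\qquad t^{(k)}=(t_{1},\dots,t_{k},v,\dots,v).
\]
It is enough to prove that $\E\Vert f\Vert_{u^{(k)},t^{(k)}}^{-2}$ does not increase with $k$. Fix $1\leq k\leq n$, condition on $\nu_{1},\dots,\nu_{k-1}$, and write $u=u^{(k-1)}$ and $\omega=t^{(k-1)}$. Consider the Euclidean vectors
\[
A=\left(\partial_{J}f(u)\sqrt{\omega^{J}}\right)_{J\not\ni k},\qquad B=\left(\partial_{J}\partial_{k}f(u)\sqrt{\omega^{J}}\right)_{J\not\ni k},
\]
which are not both zero. As $f$ is affine in the $k$th variable,
\[
\Vert f\Vert_{u^{(k-1)},t^{(k-1)}}^{2}=\Vert A\Vert^{2}+v\Vert B\Vert^{2},\qquad\Vert f\Vert_{u^{(k)},t^{(k)}}^{2}=\Vert A+\zeta_{k}B\Vert^{2}+t_{k}\Vert B\Vert^{2}.
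\]
Thus it remains to check that
\begin{equation}
\E\,\frac{1}{\Vert A+\zeta_{k}B\Vert^{2}+t_{k}\Vert B\Vert^{2}}\leq\frac{1}{\Vert A\Vert^{2}+v\Vert B\Vert^{2}},\label{one}
\end{equation}
where the expectation is over $\nu_{k}$. This is an equality if $B=0$. Otherwise there are two possibilities.

\bigskip

\noindent1) $\Vert A\Vert^{2}\leq12v\Vert B\Vert^{2}$

\bigskip

Here $t_{k}\Vert B\Vert^{2}\geq13v\Vert B\Vert^{2}\geq\Vert A\Vert^{2}+v\Vert B\Vert^{2}$, and (\ref{one}) follows.

\bigskip

\noindent2) $\Vert A\Vert^{2}>12v\Vert B\Vert^{2}$

\bigskip

By homogeneity we may suppose that $\Vert A\Vert=1$. Put
\[
\theta=v\Vert B\Vert^{2},\qquad a=1+13\theta,\qquad s=\zeta_{k}\Vert B\Vert,\qquad\gamma=\frac{\langle A,B\rangle}{\Vert B\Vert}.
\]
Then $0<\theta<\frac{1}{12}$, $1<a<\frac{25}{12}$ and $|\gamma|\leq1$. By (\ref{noise}) and (\ref{fourth}),
\[
\E s=0,\qquad\E s^{2}\leq\theta,\qquad\E\left(s^{4}1_{\Omega_{k}}\right)\leq\theta^{2}.
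\]
The denominator on the left of (\ref{one}) equals $F$ on $\Omega_{k}$ and $G$ outside $\Omega_{k}$, where
\[
F=a+2\gamma s+s^{2}\qquad\text{and}\qquad G=a+2\gamma s+2s^{2}.
\]
We have $G\geq a-\frac12\geq\frac{a}{2}$ and
\[
G\,(a-2\gamma s+2s^{2})=a^{2}+4(a-\gamma^{2})s^{2}+4s^{4}\geq a^{2}.
\]
Hence
\begin{equation}
\E\,\frac{1}{G}\leq\E\,\frac{a-2\gamma s+2s^{2}}{a^{2}}\leq\frac{a+2\theta}{a^{2}}.\label{G}
\end{equation}
Moreover $F\geq13\theta+(1-|s|)^{2}$. If $|s|\leq\frac12$ this gives $F\geq a-\frac34\geq\frac{a}{4}$. If $|s|>\frac12$ we use $F\geq13\theta$ and $s^{2}\leq4s^{4}$. In either case
\[
\frac{1}{F}-\frac{1}{G}=\frac{s^{2}}{FG}\leq\frac{8s^{2}}{a^{2}}+\frac{8s^{4}}{13\theta a}\leq\frac{8s^{2}}{a^{2}}+\frac{2s^{4}}{\theta a^{2}},
\]
and therefore
\begin{equation}
\E\left(\left(\frac{1}{F}-\frac{1}{G}\right)1_{\Omega_{k}}\right)\leq\frac{10\theta}{a^{2}}.\label{FG}
\end{equation}
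Adding (\ref{G}) and (\ref{FG}), we see that the left side of (\ref{one}) is at most
\[
\frac{1+25\theta}{(1+13\theta)^{2}}\leq\frac{1}{1+\theta}.
\]
This proves (\ref{one}), and with it (\ref{reverse}).

\bigskip

We come to the second round. Let $I$ be the set of those $j$ for which $\partial_{j}P$ is not the zero polynomial. For $j\in I$ both $\sigma_{j}$ and $\widehat{\sigma}_{j}$ are positive, and for $j\notin I$ both vanish. We take
\[
\alpha_{j}^{\prime}=\frac{q}{n}+q\left(\frac{\widehat{\sigma}_{j}}{\Vert\widehat{\sigma}\Vert_{p^{\ast}}}\right)^{p^{\ast}}
\]
and use fresh randomness. Write $\lambda_{j}^{\prime}=\alpha_{j}^{\prime}+q\mu_{j}$, and let $x+\zeta^{\prime}$ be the outcome of this round. The algorithm returns
\[
Z=P(x+\zeta^{\prime}).
\]
On average the two rounds make at most $2q+3q=5q$ accesses.

Condition on the first round. By (\ref{moment}), the mean of $Z$ is $P(x)$. By (\ref{noise}), the variances $v_{j}=x_{j}^{2}/\lambda_{j}^{\prime}$ are at most $v$. Consequently the conditional variance of $Z$ is
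\begin{equation}
\sum_{J\neq\emptyset}|\partial_{J}P(x)|^{2}\prod_{j\in J}v_{j}\leq\sum_{j=1}^{n}v_{j}\sum_{J\not\ni j}|\partial_{J}\partial_{j}P(x)|^{2}\,v^{|J|}=\sum_{j\in I}v_{j}\sigma_{j}^{2}.\label{cond}
\end{equation}
We also have
\[
\lambda_{j}^{\prime}\geq q\,|x_{j}|\,\frac{\widehat{\sigma}_{j}}{\Vert\widehat{\sigma}\Vert_{p^{\ast}}}.
\]
For $p<\infty$ this is Young's inequality, and for $p=\infty$ it holds because $p^{\ast}=1$ and $|x_{j}|\leq1$. Thus $v_{j}\leq|x_{j}|\,\Vert\widehat{\sigma}\Vert_{p^{\ast}}/(q\widehat{\sigma}_{j})$ for $j\in I$. We average (\ref{cond}) over the first round and apply, in turn, the Cauchy--Schwarz inequality, (\ref{reverse}) with $f=\partial_{j}P$, and H\"{o}lder's inequality:
\begin{align*}
\E|Z-P(x)|^{2} & \leq\frac{1}{q}\sum_{j\in I}|x_{j}|\,\sigma_{j}^{2}\left(\E\Vert\widehat{\sigma}\Vert_{p^{\ast}}^{2}\right)^{\frac12}\left(\E\widehat{\sigma}_{j}^{-2}\right)^{\frac12}\\
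& \leq\frac{1}{q}\left(\E\Vert\widehat{\sigma}\Vert_{p^{\ast}}^{2}\right)^{\frac12}\sum_{j\in I}|x_{j}|\,\sigma_{j}\\
& \leq\frac{1}{q}\left(\E\Vert\widehat{\sigma}\Vert_{p^{\ast}}^{2}\right)^{\frac12}\Vert\sigma\Vert_{p^{\ast}}.
\end{align*}
Now (\ref{upper}), together with (\ref{mixed}) for $\tau=n/q$, yields
\[
\E|Z-P(x)|^{2}\leq84^{2m}\,15^{\frac{m-1}{2}}\,\frac{n^{m-1}}{q^{m}}\,\Vert P\Vert_{p}^{2}.
\]
Since $84^{2}\sqrt{15}<C$, this is (\ref{var}).

Finally, given $0<\varepsilon\leq1$, let
\[
q=C\left(6/\varepsilon^{2}\right)^{\frac1m}n^{1-\frac1m},\qquad\text{so that}\qquad30q\leq\kappa\,n^{1-\frac1m}\varepsilon^{-\frac2m}.
\]
If $q>n$ we query all the coordinates. Otherwise we run the algorithm above, and abandon it if the Poisson variables drawn for a round would bring the total number of accesses above $30q$. By Markov's inequality this happens with probability at most $1/6$. By (\ref{var}), the event $|Z-P(x)|>\varepsilon\Vert P\Vert_{p}$ also has probability at most $1/6$. The theorem follows.

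\section{Degrees with sublinear query complexity}

Take $p=\infty$ and fix $\varepsilon$. The constant in Theorem \ref{main} does not depend on the degree, so the proportion of coordinates that must be read is at most
\[
\kappa\,\varepsilon^{-2}\exp\left(-\frac{\log n}{m}\right).
\]
This tends to zero as soon as $m=o(\log n)$.

Let $f:D\rightarrow\{0,1\}$ be a nonconstant function on a subset $D$ of $\{-1,1\}^{n}$. Denote by $R(f)$ and $Q(f)$ its randomized and quantum query complexities, with error probability $1/3$. Let $d(f)$ be the least degree of a polynomial $P:\{-1,1\}^{n}\rightarrow[0,1]$ with $|P-f|\leq1/3$ on $D$. An estimate of $P(x)$ up to $1/7$ determines $f(x)$, and $d(f)\leq2Q(f)$ by \cite{BBCMW}. Hence
\[
R(f)\leq49\kappa\,n^{1-\frac{1}{d(f)}}\leq49\kappa\,n^{1-\frac{1}{2Q(f)}}.
\]
In particular, if $R(f)\geq cn$ for some $0<c\leq1$, then
\[
2Q(f)\geq d(f)\geq\frac{\log n}{\log(49\kappa/c)}.
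\]
Under the same hypothesis, (\ref{bggs}) gives a lower bound of order $\log n/\log\log n$ for $Q(f)$, and none for $d(f)$.

The theorem also applies to an $m$-linear form $T:\ell_{p}^{n}\times\cdots\times\ell_{p}^{n}\rightarrow\R$. As a multi-affine polynomial on $\ell_{p}^{mn}$ it has norm $m^{-m/p}\Vert T\Vert$. If $x^{(1)},\dots,x^{(m)}$ are unit vectors, then $m^{-1/p}(x^{(1)},\dots,x^{(m)})$ is an input, and the value of $T$ there is $m^{-m/p}T(x^{(1)},\dots,x^{(m)})$. So $\kappa(mn)^{1-1/m}\varepsilon^{-2/m}$ accesses determine $T(x^{(1)},\dots,x^{(m)})$ up to $\varepsilon\Vert T\Vert$, with probability at least $2/3$, uniformly in $2\leq p\leq\infty$.

For $p=\infty$ there is little room for improvement. Bansal and Sinha \cite{BS} and Sherstov, Storozhenko and Wu \cite{SSW} proved that, for each fixed $m\geq2$, there are $\varepsilon_{m}>0$ and $m$-linear forms of norm at most one in $n$ variables, for arbitrarily large $n$, which cannot be estimated up to $\varepsilon_{m}$ with fewer than $n^{1-1/m}/(\log n)^{O(1)}$ queries, however adaptive. Thus the dependence on $n$ in Theorem \ref{main} is optimal up to a power of $\log n$. We make no such claim for finite $p$.

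The number of rounds is optimal for every $m\geq3$. Let $h_{1},\dots,h_{N}\in\{-1,1\}^{N}$ be the rows of a Hadamard matrix, and consider the threefold Forrelation polynomial of \cite{AA},
\[
P(x,y,z)=\frac{1}{N^{2}}\sum_{j=1}^{N}x_{j}\langle h_{j},y\rangle\langle h_{j},z\rangle,
\]
in $n=3N$ variables. Orthogonality and the Cauchy--Schwarz inequality give $\Vert P\Vert_{\infty}\leq1$ and $P(x,h_{j},h_{j})=x_{j}$. Choose $j$ and $x\in\{-1,1\}^{N}$ uniformly and independently, and put $y=z=h_{j}$. A one-round algorithm with at most $M$ queries reads $x_{j}$ with probability at most $M/N$. If it does not, then $x_{j}$ is independent of everything that it has seen. It therefore finds the value of $P$ up to $1/2$ with probability at most $\frac12+\frac{M}{2N}$, and success with probability $2/3$ requires $M\geq n/9$. So (\ref{claim}) is false for algorithms with one round, and true for algorithms with two.

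\end{document}
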